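\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pvar}{p\text{-var}}

\begin{document}

\title[Products of increments and the L\'evy--Khintchine formula]{Products of increments, L\'evy rough paths and the L\'evy--Khintchine formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Friz--Shekhar formula for the expected signature of a L\'evy rough path. The signature is a pathwise limit of products of independent factors, and Hunt's description of the L\'evy triplet gives the mean of each factor. The passage to the limit rests on the inequality $2x\le w+x^2/w$. No rough or stochastic integration is used. The proof works for every roughness parameter $p\geq 1$, and for level $N$ of the signature it needs only $N$ moments of the large jumps. Together with It\^o's formula, the same argument covers the Marcus signature of an $\R^d$-valued L\'evy process.
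\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and background}

\section{Motivation and outline of the argument}

The law of a L\'evy process is described by a triplet $(a,b,K)$ \cite{Hunt,Liao}. Rough path theory \cite{Lyons,FV}, for its part, describes a path by its signature $S$, the collection of its iterated integrals. Friz and Shekhar \cite{FS} connected the two descriptions. For a L\'evy rough path whose large jumps have moments of all orders, they showed that, in the tensor algebra,
\begin{equation}\label{eq:intro}
\E S_T=\exp\Big[T\Big(b+\frac a2+\int\big(\exp y-1-y1_{\{|y|<1\}}\big)K(dy)\Big)\Big].
\end{equation}
The case of Brownian motion is due to Fawcett \cite{Fawcett}. Any proof of \eqref{eq:intro} has to answer three questions.

\begin{itemize}
\item The signature is specified path by path, through its $p$-variation and its jumps. How does one bring it into a form suited to probability?
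\item Why is it integrable?
\item How does the triplet enter its mean?
\end{itemize}

We answer all three by looking at the products
\begin{equation}\label{eq:Pi}
\Pi_nf:=f(\X_{t_0,t_1})\,f(\X_{t_1,t_2})\cdots f(\X_{t_{n-1},t_n}),\qquad t_i=iT/n,
\end{equation}
where $f$ takes values in an algebra. For one choice of $f$, they converge pathwise to the signature (Theorem \ref{thm:ext}). For compactly supported $f$, their means converge to an exponential, by the very definition of the triplet. Finally, the square of such a product is again such a product. Hence the formula for the means supplies the moment bounds needed to remove the support restriction (Proposition \ref{prop:key}).

The main result is Theorem \ref{thm:main}. Apart from the equivalence of homogeneous norms, it relies on two classical theorems, both stated below. Hunt's theorem serves to define the triplet. Lyons' extension theorem for continuous paths serves only to show that the signature exists. The version of \eqref{eq:intro} for Marcus signatures, also from \cite{FS}, is Theorem \ref{thm:marcus}. No result of \cite{FS} is assumed. As there, finite $p$-variation is part of the definition of a L\'evy rough path; we do not revisit the sufficient conditions for it.

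\section{Preliminaries}

\subsection{Tensor algebra and continuous rough paths}

We follow \cite[Chapters 7 and 9]{FV}. Let $T^{(N)}=\bigoplus_{k=0}^N(\R^d)^{\otimes k}$ be the truncated tensor algebra, with the product written by juxtaposition. Let $\pi_k$ be the projection onto level $k$, and $|\cdot|$ the Euclidean norm in which the words $e_{i_1}\cdots e_{i_k}$ are orthonormal. The elements with scalar part $1$ form a Lie group $T_1^{(N)}$. Its Lie algebra $T_0^{(N)}$ consists of the elements with scalar part $0$, and the power series $\exp^{(N)}$ and $\log^{(N)}$ are mutually inverse diffeomorphisms between the two.

Let $\g^{(N)}$ be the Lie subalgebra generated by $\R^d$, and $G^{(N)}=\exp^{(N)}\g^{(N)}$. The Carnot--Carath\'eodory norm on $G^{(N)}$ is subadditive and satisfies
\begin{equation}\label{eq:norm}
\|g\|\asymp\max_{1\le k\le N}|\pi_kg|^{1/k}\asymp\max_{1\le k\le N}|\pi_k\log^{(N)}g|^{1/k}.
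\end{equation}
For a group-valued path we write $x_{s,t}=x_s^{-1}x_t$ and $\Delta x_t=x_{t-}^{-1}x_t$. We set $\|x\|_{\pvar}^p=\sup\sum_i\|x_{t_{i-1},t_i}\|^p$, the supremum being over all partitions of the time interval.

Throughout, $p\ge1$ and $m=[p]$. For $N\ge m$ we regard $\g^{(m)}$ as a linear subspace of $\g^{(N)}$ and define
\[
\ell:G^{(m)}\to G^{(N)},\qquad \ell(g)=\exp^{(N)}\big(\log^{(m)}g\big).
\]
Then $\ell(g)$ agrees with $g$ up to level $m$, and $\|\ell(g)\|\asymp\|g\|$ by \eqref{eq:norm}.

\begin{theorem}[Lyons \cite{Lyons}; see {\cite[Theorem 9.5]{FV}}]\label{thm:lyons}
Let $N\geq m$. Every continuous $G^{(m)}$-valued path of finite $p$-variation, started at $1$, is the projection of exactly one continuous $G^{(N)}$-valued path of finite $p$-variation started at $1$.
\end{theorem}

\subsection{L\'evy processes on groups}\label{sec:hunt}

Let $G$ be $G^{(m)}$ or $T_1^{(N)}$, and let $(u_v)$ be a basis of its Lie algebra in which each $u_v$ lies in a single tensor level $\deg v$. A \emph{L\'evy process} in $G$ is a c\`adl\`ag process $\X$ with $\X_0=1$ whose increments $\X_{s,t}$ are stationary and independent. A \emph{triplet} $(a,b,K)$ consists of a symmetric positive semidefinite matrix $(a^{vw})$, an element $b$ of the Lie algebra, and a measure $K$ on the Lie algebra with $K(\{0\})=0$ and $\int(|y|^2\wedge1)K(dy)<\infty$. Thus we carry the L\'evy measure from the group to the Lie algebra by the logarithm.

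Let $f$ be a smooth map from $G$ to a finite-dimensional vector space, and $F=f\circ\exp$. We call $f$ \emph{admissible} if $\int_{|y|\ge1}|F(y)|K(dy)<\infty$, and then put
\[
\Lambda f=DF(0)[b]+\frac12\sum_{v,w}a^{vw}D^2F(0)[u_v,u_w]
+\int\big(F(y)-F(0)-DF(0)[y]1_{\{|y|<1\}}\big)K(dy).
\]

\begin{theorem}[Hunt \cite{Hunt}; see {\cite[Theorem 1.1]{Liao}}]
Every L\'evy process $\X$ in $G$ has a unique triplet such that, for every smooth $f$ which is constant outside a compact set,
\begin{equation}\label{eq:hunt}
\E f(\X_t)=f(1)+t\,\Lambda f+o(t),\qquad t\downarrow0.
\end{equation}
\end{theorem}

In other words, $\Lambda$ is the generator evaluated at the unit element. Using another norm in the indicator changes only $b$, and all that follows holds for any such choice.

The function of interest to us is $F(y)=\exp^{(N)}y$. Here $DF(0)[y]=y$ and $D^2F(0)[u,u']=\frac12(uu'+u'u)$. So, if the corresponding $f$ is admissible, $\Lambda f$ equals
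\begin{equation}\label{eq:C}
C:=b+\frac12\sum_{v,w}a^{vw}u_vu_w+\int\big(\exp^{(N)}y-1-y1_{\{|y|<1\}}\big)K(dy)\in T^{(N)}.
\end{equation}

\subsection{The work of Friz and Shekhar, and later proofs}

The proof in \cite{FS} builds rough integration against c\`adl\`ag paths and shows that the signature solves a rough equation of Marcus type. It then identifies rough with It\^o integrals and takes expectations in the resulting stochastic equation. Integrability is obtained level by level from the Burkholder--Davis--Gundy inequality.

Friz, Hager and Tapia \cite[Corollary 6.5]{FHT} derive the formula from a functional equation for signature cumulants of semimartingales. They also allow time-dependent triplets, which we do not; see \cite[Section 3.1]{FH} for the statement with Lie algebra valued drivers. Cuchiero, Primavera and Svaluto-Ferro \cite{CPS} derive it from the moment formula for polynomial processes. These proofs work with the Marcus stochastic equation. To reach the pathwise signature one needs, in addition, an identification of rough and stochastic equations such as those in \cite{FS,CF}.

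Closest to our approach is Chevyrev \cite[Theorem 5.17]{Chevyrev}, who also argues with products of independent factors. He approximates the process in law by random walks, proves tightness in $p$-variation, and computes the characteristic function of the signature. That is a mean of unitary matrices, so no question of integrability arises. We use the increments of the process itself, which makes tightness unnecessary, and we treat unbounded factors.

Several other ingredients are borrowed. Products of exponentiated increments appear in McKean \cite{McKean}. Tensor squares were used for moments of random matrix products by Bellman \cite{Bellman}. When $f$ is a representation of $G$, the integrability in Proposition \ref{prop:key} is a case of Siebert's moment theorem \cite{Siebert}, which we do not use. The step we have not found elsewhere is the weighted square \eqref{eq:amgm}, which extracts this integrability from \eqref{eq:hunt} alone.

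\part{Deterministic theory}

\section{The signature as a limit of products}

Let $x:[0,T]\to G^{(m)}$ be c\`adl\`ag and of finite $p$-variation, with $x_0=1$, and let $N\ge m$.

\begin{definition}[\cite{FS}]\label{def:sig}
A \emph{minimal jump extension} of $x$ is a c\`adl\`ag path $S:[0,T]\to G^{(N)}$ of finite $p$-variation which starts at $1$, projects onto $x$, and satisfies $\Delta S_t=\ell(\Delta x_t)$ for all $t$.
\end{definition}

Existence and uniqueness are due to \cite{FS}. What we need is the product formula in the next statement.

\begin{theorem}\label{thm:ext}
The path $x$ has exactly one minimal jump extension $S$, its step-$N$ \emph{signature}. As the mesh of the partition $0=t_0<\dots<t_n=T$ tends to zero,
\begin{equation}\label{eq:prod}
\ell(x_{t_0,t_1})\cdots\ell(x_{t_{n-1},t_n})\longrightarrow S_T.
\end{equation}
\end{theorem}

\begin{proof}[Proof of \eqref{eq:prod} and of uniqueness]
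Let $S$ be any minimal jump extension, and put $D_{s,t}=\ell(x_{s,t})-S_{s,t}$. The levels $k\le m$ of $D_{s,t}$ vanish, and level $k>m$ is $O(\|S_{s,t}\|^k)$ by \eqref{eq:norm}. Since $S$ is bounded, $|D_{s,t}|\le c\|S_{s,t}\|^{m+1}$.

Moreover, $D_{s,t}\to0$ uniformly as $t-s\downarrow0$. Indeed, any sequence of intervals $[s,t]$ with lengths tending to zero has a subsequence along which $S_{s,t}$ converges either to $1$ or to a jump $\Delta S_r$. Now $D_{s,t}$ is a continuous function of $S_{s,t}$, and this function vanishes at $1$ and at all jumps of $S$.

Write $D_i=D_{t_{i-1},t_i}$ and $\theta=p/(m+1)<1$. The two observations give
\[
\sum_i|D_i|\le c^\theta\,\|S\|_{\pvar}^p\,\max_i|D_i|^{1-\theta}\longrightarrow0 .
\]
By telescoping, with all products ordered from left to right,
\[
\Big(\prod_{i=1}^n\ell(x_{t_{i-1},t_i})\Big)S_T^{-1}
=\prod_{i=1}^nS_{t_{i-1}}\ell(x_{t_{i-1},t_i})S_{t_i}^{-1}
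=\prod_{i=1}^n\big(1+S_{t_{i-1}}D_iS_{t_i}^{-1}\big).
\]
Both $S$ and $S^{-1}$ are bounded. In a submultiplicative norm, the last product is therefore within $\exp(c'\sum_i|D_i|)-1$ of $1$. This proves \eqref{eq:prod}. Applied on each interval $[0,t]$, it gives uniqueness.
\end{proof}

For existence we fill in the jumps, as in \cite{Marcus,Williams,FS}. Using the $p$-variation as a clock, as in \cite{CG}, keeps the verification short.

\begin{proof}[Proof of existence]
The function $t\mapsto t+\|x|_{[0,t]}\|_{\pvar}^p$ is strictly increasing, and its increment over $[s,t]$ is at least $\|x_{s,t}\|^p$. Since $x$ is right-continuous, the same holds for the right-continuous version $\varphi$ of this function. The intervals $I_t=[\varphi(t-),\varphi(t)]$, with $I_0=\{\varphi(0)\}$, partition $[\varphi(0),\varphi(T)]$, and $I_t$ has length at least $\|\Delta x_t\|^p$.

Put $z_t=\log^{(m)}\Delta x_t$. Define a path $\tilde x$ by letting it run through $x_{t-}\exp^{(m)}(\lambda z_t)$ on $I_t$, with $\lambda$ increasing linearly from $0$ to $1$. If $I_t$ is a point, then $z_t=0$ and $\tilde x=x_t$ there. Since $m\le p$, \eqref{eq:norm} gives
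\begin{equation}\label{eq:chord}
\|\exp^{(m)}(\lambda z_t)\|^p\asymp\|\exp^{(N)}(\lambda z_t)\|^p\lesssim\lambda\|\Delta x_t\|^p,\qquad 0\le\lambda\le1.
\end{equation}
Hence $\|\tilde x_{u,v}\|^p\lesssim v-u$ when $u<v$ lie in the same $I_t$. This bound also holds for $u=\varphi(s)$ and $v=\varphi(t-)$ with $s<t$, and so for all $u<v$ by the triangle inequality. Thus $\tilde x$ is continuous and of finite $p$-variation.

Let $\tilde S$ be its extension from Theorem \ref{thm:lyons}. By \eqref{eq:chord}, $\lambda\mapsto\exp^{(N)}(\lambda z_t)$ has finite $p$-variation. The uniqueness in Theorem \ref{thm:lyons} then shows that the increment of $\tilde S$ over $I_t$ is $\exp^{(N)}z_t=\ell(\Delta x_t)$. So $S=\tilde S\circ\varphi$ is a minimal jump extension.
\end{proof}

By \eqref{eq:prod}, the step-$N$ signatures are consistent as $N$ varies. Together they form the full signature, an element of the algebra $T((\R^d))$ of tensor series.

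\part{L\'evy processes and expected signatures}

\section{Means of products of increments}

Let $\X$ be a L\'evy process in $G$ as in Section \ref{sec:hunt}, fix $T>0$, and recall $\Pi_n$ from \eqref{eq:Pi}. All algebras below are real, associative, unital and finite-dimensional.

Suppose that $h$ is a smooth algebra-valued function, constant outside a compact set, with $h(1)=1$. The factors of $\Pi_nh$ are independent and identically distributed, so \eqref{eq:hunt} gives
\begin{equation}\label{eq:euler}
\E\,\Pi_nh=\Big(1+\frac Tn\Lambda h+o\Big(\frac1n\Big)\Big)^n\longrightarrow\exp(T\Lambda h).
\end{equation}
The next proposition contains the probabilistic part of the proof.

\begin{proposition}\label{prop:key}
Let $\cA$ be an algebra with a Euclidean norm such that $|1|=1$. Let $f:G\to\cA\setminus\{0\}$ be admissible, with $f(1)=1$. If $\Pi_nf$ converges in probability to $P$, then $P$ is integrable and
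\[
\E P=\exp(T\Lambda f).
\]
\end{proposition}

\begin{proof}
Write $P_n=\Pi_nf$. Let $\cA\boxtimes\cA$ be the tensor product of two copies of $\cA$, with the multiplication $(x\boxtimes y)(x'\boxtimes y')=xx'\boxtimes yy'$ and the induced Euclidean norm. Let $\tau$ be the linear form on it with $\tau(x\boxtimes y)=\langle x,y\rangle$.

\emph{Cutoff.} For $R\ge1$, choose a smooth compactly supported $\chi_R:G\to[0,1]$ equal to $1$ on $\{|\log g|\le R\}$, and put $W_{n,R}=\Pi_n\chi_R\in[0,1]$. Then $W_{n,R}=1$ for all $n$ on the event
\[
\Omega_R=\{|\log\X_{s,t}|\le R\text{ for all }0\le s\le t\le T\}.
\]
Since c\`adl\`ag paths are bounded on $[0,T]$, we have $\mathbb P(\Omega_R)\uparrow1$.

Let $h$ be any admissible algebra-valued function with $h(1)=1$. Then $W_{n,R}\Pi_nh=\Pi_n(\chi_Rh)$, and $\Lambda(\chi_Rh)\to\Lambda h$ as $R\to\infty$ by dominated convergence. Hence \eqref{eq:euler} yields
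\begin{equation}\label{eq:cut}
\lim_{R\to\infty}\lim_{n\to\infty}\E[W_{n,R}\,\Pi_nh]=\exp(T\Lambda h).
\end{equation}

\emph{Integrability.} The functions
\[
w=|f|\qquad\text{and}\qquad q=\frac{f\boxtimes f}{|f|}
\]
are smooth, map the unit to the unit, and have the same pointwise norm as $f$. So both are admissible. Since $\Pi_nq=(P_n\boxtimes P_n)/\Pi_nw$, we have
\begin{equation}\label{eq:amgm}
2|P_n|\le\Pi_nw+\frac{|P_n|^2}{\Pi_nw}=\Pi_nw+\tau(\Pi_nq).
\end{equation}
Multiply by $W_{n,R}$ and apply Fatou's lemma on $\Omega_R$ to get
\[
2\,\E[|P|;\Omega_R]\le\lim_{n\to\infty}\E\big[W_{n,R}\big(\Pi_nw+\tau(\Pi_nq)\big)\big].
\]
Letting $R\to\infty$ and using \eqref{eq:cut}, we find
\[
2\,\E|P|\le\exp(T\Lambda w)+\tau\big(\exp(T\Lambda q)\big)<\infty.
\]

\emph{The mean.} Fix $R$. Since $|W_{n,R}P_n|^2=\tau\big(\Pi_n(\chi_R^2\,f\boxtimes f)\big)$, the sequence $W_{n,R}P_n$ is bounded in $L^2$ by \eqref{eq:euler}. As $P$ is integrable, $W_{n,R}(P_n-P)$ is uniformly integrable. It tends to $0$ in probability, hence in $L^1$. Therefore
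\[
\Big|\lim_{n\to\infty}\E[W_{n,R}P_n]-\E P\Big|\le\limsup_{n\to\infty}\E[(1-W_{n,R})|P|]\le\E[|P|;\Omega_R^c].
\]
Let $R\to\infty$ and apply \eqref{eq:cut} with $h=f$.
\end{proof}

\section{The L\'evy--Khintchine formula}

\subsection{Marcus signatures of L\'evy processes}

This subsection is not needed for Theorem \ref{thm:main}. It is the only place where stochastic integrals occur, and they occur because they define the object studied.

Let $X$ be an $\R^d$-valued L\'evy process with triplet $(a,b,K)$, and identify $a$ with $\sum_{i,j}a^{ij}e_ie_j$. For $N\geq1$, the step-$N$ \emph{Marcus signature} \cite{Marcus,KPP} is the solution in $T^{(N)}$ of
\begin{equation}\label{eq:marcus}
S_t=1+\int_0^tS_{r-}\,dX_r+\frac12\int_0^tS_r\,a\,dr+\sum_{0<r\le t}S_{r-}\big(\exp^{(N)}(\Delta X_r)-1-\Delta X_r\big),
\end{equation}
where $\Delta X_r=X_r-X_{r-}$. The equation expresses each level through the lower ones, so it has a unique solution, with values in $T_1^{(N)}$.

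\begin{theorem}\label{thm:marcus}
If $\int_{|y|\ge1}|y|^NK(dy)<\infty$, then $S_T$ is integrable and
\[
\E S_T=\exp^{(N)}\Big[T\Big(b+\frac a2+\int_{\R^d}\big(\exp^{(N)}y-1-y1_{\{|y|<1\}}\big)K(dy)\Big)\Big].
\]
\end{theorem}

\begin{proof}
We first check the standard fact (compare \cite{AK}) that $S$ is a L\'evy process in $T_1^{(N)}$ with the same triplet, regarded as living on $\R^d\subset T_0^{(N)}$. The process $S_s^{-1}S_{s+\cdot}$ solves \eqref{eq:marcus} with driver $X_{s+\cdot}-X_s$. So $S$ has stationary independent increments.

Let $\phi\in C_c^\infty(T_1^{(N)})$ and $U_i\phi(g)=D\phi(g)[ge_i]$. We omit the superscript on $\exp$ and sum over repeated indices. Since $S_r=S_{r-}\exp(\Delta X_r)$, It\^o's formula reads
\begin{align*}
\phi(S_t)=\phi(1)&+\int_0^tU_i\phi(S_{r-})\,dX^i_r+\frac12\int_0^ta^{ij}U_iU_j\phi(S_r)\,dr\\
&+\sum_{0<r\le t}\big\{\phi(S_{r-}\exp(\Delta X_r))-\phi(S_{r-})-U_i\phi(S_{r-})\Delta X_r^i\big\}.
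\end{align*}
By the L\'evy--It\^o decomposition, $\phi(S_t)-\int_0^tL\phi(S_r)\,dr$ is a local martingale, where
\[
L\phi(g)=b^iU_i\phi(g)+\tfrac12a^{ij}U_iU_j\phi(g)+\int\big(\phi(g\exp y)-\phi(g)-y^iU_i\phi(g)1_{\{|y|<1\}}\big)K(dy).
\]
By Taylor's formula along $\lambda\mapsto g\exp(\lambda y)$, the integrand is $O(|y|^2\wedge1)$ uniformly in $g$. So $L\phi$ is bounded and continuous, and the local martingale is a martingale. It follows that $\E\phi(S_t)=\phi(1)+tL\phi(1)+o(t)$, which is \eqref{eq:hunt} for the triplet $(a,b,K)$.

Now apply Proposition \ref{prop:key} to the process $S$ and the inclusion $f:T_1^{(N)}\to T^{(N)}$. This map is admissible, since $|\exp^{(N)}y|\lesssim1+|y|^N$ on $\R^d$. We have $\Pi_nf=S_T$ for every $n$, and $\Lambda f$ is given by \eqref{eq:C}.
\end{proof}

\subsection{L\'evy rough paths}

\begin{definition}[\cite{FS}, where $2\le p<3$]
A \emph{L\'evy $p$-rough path} is a L\'evy process $\X$ in $G^{(m)}$, $m=[p]$, whose paths almost surely have finite $p$-variation on bounded intervals.
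\end{definition}

For $2\le p<3$, the formula in \cite{FS} contains no diffusion term in the area directions. This is because such a process is necessarily sub-elliptic \cite{FS,Chevyrev}, a fact which also follows from \eqref{eq:euler}.

\begin{lemma}\label{lem:sub}
The triplet of a L\'evy $p$-rough path satisfies $a^{vw}=0$ whenever $\deg v>p/2$ or $\deg w>p/2$.
\end{lemma}

\begin{proof}
Let $\deg v>p/2$ and $\lambda>0$, and let $y^v$ be the $u_v$-coordinate of $y=\log g$. By \eqref{eq:norm}, $(y^v)^2=o(\|g\|^p)$ as $g\to1$. Multiplying by a cutoff, we obtain $\phi\in C_c^\infty(G^{(m)})$ with $0\le\phi(g)\le\|g\|^p$ everywhere and $\phi(g)=\lambda(y^v)^2$ near $1$. For $h=e^{-\phi}$,
\[
\Lambda h=-\lambda a^{vv}+\int\big(h(\exp y)-1\big)K(dy)\le-\lambda a^{vv},
\qquad
\Pi_nh\ge\exp\big(-\|\X\|_{\pvar}^p\big),
\]
with the $p$-variation taken over $[0,T]$. By \eqref{eq:euler},
\[
0<\E\exp\big(-\|\X\|_{\pvar}^p\big)\le e^{-\lambda Ta^{vv}}.
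\]
As $\lambda$ is arbitrary, $a^{vv}=0$. The claim follows because $a$ is symmetric and positive semidefinite.
\end{proof}

\subsection{The expected signature of a L\'evy rough path}

\begin{theorem}[L\'evy--Khintchine formula]\label{thm:main}
Let $\X$ be a L\'evy $p$-rough path with triplet $(a,b,K)$. Let $N\ge m$, and let $S$ be the step-$N$ signature of $\X$. If
\begin{equation}\label{eq:mom}
\int_{|y|\ge1}\|\exp^{(m)}y\|^N\,K(dy)<\infty,
\end{equation}
then $S_T$ is integrable and $\E S_T=\exp^{(N)}(TC)$, with $C$ as in \eqref{eq:C}.

In particular, let $2\le p<3$, and suppose that $K1_{\{|y|\ge1\}}$ has moments of all orders. Write $b=\sum_ib^ie_i+\sum_{j<k}b^{jk}[e_j,e_k]$. Then the full signature satisfies, in $T((\R^d))$,
\begin{equation}\label{eq:LK}
\begin{split}
\E S_T=\exp\Big[T\Big(\frac12\sum_{i,j=1}^da^{ij}e_ie_j&+\sum_{i=1}^db^ie_i+\sum_{j<k}b^{jk}[e_j,e_k]\\
&+\int_{\g^{(2)}}\big(\exp y-1-y1_{\{|y|<1\}}\big)K(dy)\Big)\Big].
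\end{split}
\end{equation}
\end{theorem}

\begin{proof}
The map $\ell:G^{(m)}\to T^{(N)}$ is smooth and nowhere zero, and $\ell(1)=1$. By \eqref{eq:norm} we have $|\ell(g)|\lesssim1+\|g\|^N$, so \eqref{eq:mom} makes $\ell$ admissible. By Theorem \ref{thm:ext}, $\Pi_n\ell\to S_T$ almost surely. Proposition \ref{prop:key} shows that $S_T$ is integrable with mean $\exp^{(N)}(T\Lambda\ell)$, and $\Lambda\ell=C$ by \eqref{eq:C}.

Under the assumptions of the second part, \eqref{eq:mom} holds for every $N$, because $\|\exp^{(2)}y\|\lesssim|y|$ for $|y|\ge1$. By Lemma \ref{lem:sub}, only the entries $a^{ij}$ with both indices of degree one remain in $C$. This gives \eqref{eq:LK}.
\end{proof}

\begin{remark}
In the arXiv version of \cite{FS}, the integrand in \eqref{eq:LK} is printed as $\exp(\log g)-g1_{\{|g|<1\}}$, where $g=\exp^{(2)}y$. The subtracted term has to be read as $1+y1_{\{|y|<1\}}$. Otherwise the exponent would have a scalar part, and small jumps would not contribute to the second moments. The form \eqref{eq:LK} agrees with the formula for Marcus signatures in \cite{FS} and with \cite[Section 3.1]{FH}.
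\end{remark}

\begin{example}
Let $\mathfrak a\in\mathfrak{so}(d)$ be non-zero. The two non-canonical examples of \cite{FS} are read off from \eqref{eq:LK}. Brownian motion in a magnetic field has $a^{ij}=\delta^{ij}$, $b=\mathfrak a$ and $K=0$, so that $C=\frac12\sum_ie_ie_i+\mathfrak a$. The pure area Poisson process of rate $\lambda$ has $a=0$, $b=\lambda\mathfrak a1_{\{|\mathfrak a|<1\}}$ and $K=\lambda\delta_{\mathfrak a}$, so that $C=\lambda(\exp\mathfrak a-1)$.
\end{example}

\end{document}
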